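\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAsl}{\mathsf{MA}_{\aleph_1}(\sigma\textrm{-linked})}

\title[Rigidity of reduced products of symmetric groups]{A short proof of rigidity for metric reduced products of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

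\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Bondt and Thom that, under forcing axioms, all isomorphisms between metric reduced products of symmetric groups are trivial. The proof uses the open coloring axiom $\OCA$ and no form of Martin's axiom.
\end{abstract}

\maketitle

\section{Introduction}

Finite symmetric groups with the normalized Hamming metric are the model groups for sofic approximation, and every countable sofic group embeds in their metric reduced products $\Sym[(k_n)_n]$. The rigidity of these products depends on set theory. De Bondt and Thom \cite[Theorem 3.9]{DT} proved that under $\OCA$ and $\MAsl$ every isomorphism between two of them is trivial: it is obtained by rearranging the coordinates, adding or deleting a negligible proportion of points, and conjugating. Under the continuum hypothesis there are many other isomorphisms.

Their proof has three stages. First, the Boolean algebra $\cP(\bbN)/\Fin$ is recovered from the group, by defining an MV-algebra structure on the conjugacy classes of involutions and appealing to a description of its automorphisms. Second, the metric lifting theorem of De Bondt and Vignati \cite{DV} shows that, after reindexing, the isomorphism acts coordinatewise. Martin's axiom is needed at this point. Third, the coordinate maps are identified by means of the stability theorem of Becker and Chapman \cite{BC}. The same scheme and axioms are used for unitary groups in \cite{DT2}. In other models of set theory, \cite{DT3} obtains a weaker form of rigidity for $\Sym[(k_n)_n]$ from special ultrafilters and locally testable codes.

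In this note we keep the outline of \cite{DT} and give a short direct argument for each stage.
\begin{itemize}
\item The algebra $\cP(\bbN)/\Fin$ is the set of direct factors of the group, ordered by inclusion. This follows from one commutator estimate.
\item The coordinatewise lifting comes from one open graph and the Baire category theorem. No almost disjoint families or local liftings occur, and Martin's axiom drops out.
\item An approximate action of a finite group is corrected by embedding it in an exact shift action and identifying nearby points.
\end{itemize}
The result, Theorem~\ref{th.main}, is the theorem of \cite{DT} under $\OCA$ alone. We quote two theorems, both also used in \cite{DT}: the triviality of automorphisms of $\cP(\bbN)/\Fin$, and the classical list of small permutation representations of $\Sym(k)$. Everything else is proved here.

Several of the ideas have earlier sources. The graph in Lemma~\ref{lem.oca} adapts a device of Moore \cite[\S5]{Mo}, in the sharpened form of De Bondt, Farah and Vignati \cite[\S3]{DFV}, who also attach large finite sets of coordinates to the nodes of a tree. The category and diagonal arguments in Proposition~\ref{prop.lift} are versions of arguments in \cite{DFV,DV}. Those papers use such tools to glue local liftings, which they first construct with Martin's axiom. Our observation is that the tools apply directly to an arbitrary lifting. Lemma~\ref{lem.stab} is a weak form of \cite[Theorem 1.2]{BC}, with a different proof in the spirit of the dilation of Gowers and Hatami \cite{GH}. The count of Hamming balls in Proposition~\ref{prop.product} is taken from \cite{DT}. For the recognition of coordinates in discrete reduced products of groups, see \cite{FGT}.

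\section{The basic setup}

\subsection{Metric reduced products}
Write $[k]=\{1,\dots,k\}$. For $s,t\in\Sym(k)$, let $d(s,t)$ be the proportion of points of $[k]$ at which $s$ and $t$ differ, and put $\|s\|=d(s,1)$. The metric $d$ is bi-invariant. Throughout, $(k_n)_n$ and $(l_n)_n$ are sequences of positive integers tending to infinity, and
\[
\Sym[(k_n)_n]=\prod_n\Sym(k_n)\Big/\{(a_n)_n:\|a_n\|\to0\}.
\]
We use the same letter for a sequence and its class. The symbol $\bbE$ denotes the uniform average over a finite set.

\subsection{Trivial isomorphisms}
For $s\in\Sym(k)$, define $s\updownarrow\Sym(l)\in\Sym(l)$ by adding fixed points if $l\ge k$, and by deleting the points larger than $l$ from the cycles of $s$ if $l<k$. We only need the following property:
\begin{equation}\label{eq.cut}
(s\updownarrow\Sym(l))(i)=s(i)\qquad\text{if } i\le\min(k,l)\text{ and }s(i)\le\min(k,l).
\end{equation}
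An \emph{almost permutation} is a map $f\colon\bbN\to\bbN$ that restricts to a bijection between two cofinite sets.

\begin{definition}[\cite{DT}]
An isomorphism $\varphi\colon\Sym[(k_n)_n]\to\Sym[(l_n)_n]$ is \emph{trivial} if there are an almost permutation $f$ with $k_{f(n)}/l_n\to1$ and an element $\sigma\in\Sym[(l_n)_n]$ such that, for all $a$,
\[
\varphi(a)=\sigma\,\bigl(a_{f(n)}\updownarrow\Sym(l_n)\bigr)_n\,\sigma^{-1}.
\]
It is \emph{of product form} if there are maps $h_n\colon\Sym(k_n)\to\Sym(l_n)$ with $\varphi(a)=(h_n(a_n))_n$ for all $a\in\prod_n\Sym(k_n)$.
\end{definition}

\subsection{The axiom and two quoted results}
Todor\v{c}evi\'c's axiom $\OCA$ \cite{To} is the following statement. If $V$ is a separable metrizable space and a graph on $V$ has an edge relation that is open in $V^2$, then either the graph has an uncountable clique or $V$ is a countable union of independent sets.

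The first result was proved by Veli\v{c}kovi\'c \cite{Ve} with $\mathsf{MA}_{\aleph_1}$ as an additional hypothesis.

\begin{theorem}[{\cite[Theorem 1]{DFV}}]\label{th.pfin}
Assume $\OCA$. Every automorphism of the Boolean algebra $\cP(\bbN)/\Fin$ is induced by $S\mapsto f^{-1}[S]$ for some almost permutation $f$.
\end{theorem}

The second is classical; see \cite[Theorem 5.2B]{DM} with $r=2$.

\begin{theorem}\label{th.small}
For all sufficiently large $k$, a transitive $\Sym(k)$-set with fewer than $2k$ points either has at most two points or is isomorphic to $[k]$.
\end{theorem}

\section{Proof of the main result}

\subsection{Isomorphisms of product form}
This subsection and the next are carried out in $\ZFC$. We begin by turning an approximate action into an action.

\begin{lemma}\label{lem.stab}
Let $\Gamma$ be a finite group, let $0<\eta<1/6$, and let $h\colon\Gamma\to\Sym(l)$ satisfy $d(h(st),h(s)h(t))\le\eta^2$ for all $s,t\in\Gamma$. Then there are a $\Gamma$-set $W$ with $(1-3\eta)|W|\le l$, a set $Z\subseteq[l]$ and an injection $\iota\colon Z\to W$ such that, for each $s\in\Gamma$, all but at most $3\eta l$ points $y\in[l]$ satisfy
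\begin{equation}\label{eq.equiv}
y\in Z,\qquad h(s)y\in Z,\qquad \iota(h(s)y)=s\,\iota(y).
\end{equation}
\end{lemma}

\begin{proof}
Give the set of functions $\Gamma\to[l]$ its normalized Hamming metric $\rho$. The group $\Gamma$ acts isometrically by $(su)(g)=u(gs)$. For $y\in[l]$ put $u_y(g)=h(g)y$, and let $U=\{u_y:y\in[l]\}$. Since each $h(g)$ is a permutation, $\rho(u_y,u_z)=1$ for $y\ne z$. Moreover, for every $s\in\Gamma$,
\begin{equation}\label{eq.avg}
\bbE_y\,\rho(su_y,u_{h(s)y})=\bbE_g\,d(h(gs),h(g)h(s))\le\eta^2.
\end{equation}
Consider the $\Gamma$-invariant set
\[
\Omega=\{u:\bbE_g\,\rho(gu,U)\le\eta\},
\]
and put $Z=\{y:u_y\in\Omega\}$. By \eqref{eq.avg} and Markov's inequality, $|Z|\ge(1-\eta)l$.

Given $u,v\in\Omega$, there is $g$ with $\rho(gu,U)+\rho(gv,U)\le2\eta<1/3$. All distances in $U$ are $0$ or $1$, so $\rho(u,v)=\rho(gu,gv)$ is either less than $1/3$ or greater than $2/3$. Hence $\rho(u,v)<1/3$ defines a $\Gamma$-invariant equivalence relation on $\Omega$. Let $W$ be the quotient and let $\iota(y)$ be the class of $u_y$. Then $\iota$ is injective.

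Choose a representative $v_w$ of each $w\in W$. For each $w$, the proportion of $g$ with $\rho(gv_w,U)\ge1/3$ is at most $3\eta$. So for some $g$, at least $(1-3\eta)|W|$ of the points $gv_w$ have distance less than $1/3$ from $U$. These points are more than $2/3$ apart, so their nearest points in $U$ are distinct. Thus $(1-3\eta)|W|\le l$.

Finally, fix $s$. Each of the conditions
\[
y\in Z,\qquad h(s)y\in Z,\qquad \rho(su_y,u_{h(s)y})<1/3
\]
fails for at most $\eta l$ points $y$; for the last one, use \eqref{eq.avg} and $3\eta^2\le\eta$. Together they imply \eqref{eq.equiv}.
\end{proof}

\begin{proposition}\label{prop.product}
Every isomorphism $\varphi\colon\Sym[(k_n)_n]\to\Sym[(l_n)_n]$ of product form is trivial, with $f$ the identity.
\end{proposition}

\begin{proof}
Let $(h_n)_n$ induce $\varphi$. Apply the multiplicativity and the surjectivity of $\varphi$ to sequences that are worst possible in each coordinate. This gives positive numbers $\eta_n\to0$ such that $d(h_n(st),h_n(s)h_n(t))\le\eta_n^2$ for all $s,t$, and every element of $\Sym(l_n)$ is within $\eta_n$ of the image of $h_n$. From now on $n$ is large, and we mostly omit it from the notation.

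Put $r=\lfloor\eta l\rfloor$. A closed ball of radius $\eta$ in $\Sym(l)$ has at most $\binom lr r!=l!/(l-r)!$ elements, and $k!$ such balls cover $\Sym(l)$. Hence $(l-r)!\le k!$, and so $l\le(1+o(1))k$. Apply Lemma~\ref{lem.stab} to $h$ to obtain $W$, $Z$ and $\iota$. Then
\begin{equation}\label{eq.size}
|W|\le(1+o(1))\,l\le(1+o(1))\,k<2k.
\end{equation}

We claim that, for all large $n$, the set $W$ has an orbit isomorphic to $[k]$. Otherwise, by Theorem~\ref{th.small}, there are infinitely many $n$ for which all orbits have at most two points. For these $n$ all squares act trivially on $W$, so $\|h_n(s^2)\|\le3\eta_n$ for all $s$ by \eqref{eq.equiv}. Let $a_n$ be the square of a $k_n$-cycle for these $n$, and let $a_n=1$ for the others. Then $a\ne1$ and $\varphi(a)=1$, a contradiction.

Identify such an orbit with $[k]$. Then $k\le|W|$, so \eqref{eq.size} gives $k/l\to1$. With $m=\min(k,l)$, it also gives $|W\setminus[m]|=o(l)$. Therefore $Z'=\iota^{-1}([m])$ contains all but $o(l)$ points of $[l]$. Extend the injection $\iota|_{Z'}\colon Z'\to[m]$ to a permutation $\tau$ of $[l]$.

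Uniformly in $s\in\Sym(k)$, all but $o(l)$ points $y$ satisfy \eqref{eq.equiv} together with $y\in Z'$ and $h(s)y\in Z'$. For such $y$, both $\tau y$ and $s\tau y=\tau h(s)y$ lie in $[m]$. By \eqref{eq.cut} we get $\tau h(s)y=(s\updownarrow\Sym(l))\,\tau y$. Thus
\[
\max_{s\in\Sym(k_n)} d\bigl(h_n(s),\,\tau_n^{-1}(s\updownarrow\Sym(l_n))\,\tau_n\bigr)\longrightarrow0,
\]
and $\sigma=(\tau_n^{-1})_n$ is as required.
\end{proof}

\subsection{Direct factors}
Let $G=\Sym[(k_n)_n]$. For $S\subseteq\bbN$, let $G_S$ consist of those $a\in G$ with $\|a_n\|\to0$ along $\bbN\setminus S$. Then $G=G_S\times G_{\bbN\setminus S}$, and $G_S\subseteq G_T$ if and only if $S\setminus T$ is finite. We show that $G$ has no other direct factors.

\begin{lemma}\label{lem.comm}
If $k\ge4$ and $a,b\in\Sym(k)$, then some conjugate $c$ of $a$ satisfies
\[
d(cb,bc)\ge\|a\|\,\|b\|-\frac3{k-3}.
\]
\end{lemma}

\begin{proof}
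Let $c$ be a uniformly random conjugate of $a$, and fix $y$ with $by\ne y$. The point $cy$ takes each value other than $y$ with probability $\|a\|/(k-1)$. So with probability at least $\|a\|-2/(k-1)$ it lies outside $\{y,by,b^{-1}y\}$.

Condition on $cy=w$ for one such value $w$. If $bw=w$, then $cby\ne bw$ because $c$ is injective. If $bw\ne w$, then $bw$ is one of the $k-3$ points outside $\{y,by,w\}$. By symmetry these points are equally likely to be $cby$, so $cby=bw$ has conditional probability at most $1/(k-3)$. Altogether, $cby\ne bcy$ with probability at least $\|a\|-3/(k-3)$. Now sum over the $\|b\|k$ points $y$ moved by $b$.
\end{proof}

\begin{proposition}\label{prop.factors}
If $G$ is the internal direct product of subgroups $A$ and $B$, then $A=G_S$ for some $S\subseteq\bbN$.
\end{proposition}

\begin{proof}
Every conjugate of an element of $A$ commutes with every element of $B$. Applying Lemma~\ref{lem.comm} in each coordinate, we get
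\begin{equation}\label{eq.orth}
\|a_n\|\,\|b_n\|\to0\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
Write the class of a sequence of $k_n$-cycles as $ab$ with $a\in A$ and $b\in B$. Then $\|a_n\|+\|b_n\|\ge1-o(1)$. Put $S=\{n:\|a_n\|\ge1/3\}$, so that $\|b_n\|\ge1/3$ for all large $n\notin S$. By \eqref{eq.orth}, $B\subseteq G_{\bbN\setminus S}$ and $A\subseteq G_S$. Since $AB=G=G_S\times G_{\bbN\setminus S}$, both inclusions are equalities.
\end{proof}

\subsection{Coordinatewise liftings}
No groups appear in this subsection. Let $M_n$ be nonempty finite sets and let $(N_n,d_n)$ be finite metric spaces. Give $X=\prod_nM_n$ the product topology, and let $\Phi\colon X\to\prod_nN_n$ be a map. For $a,b\in X$ and $\eps>0$, put
\[
D_\eps(a,b)=\{n: a_n=b_n\text{ and }d_n(\Phi(a)_n,\Phi(b)_n)>\eps\}.
\]
Call $\Phi$ \emph{coherent} if all these sets are finite.

\begin{lemma}\label{lem.oca}
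Assume $\OCA$. If $\Phi$ is coherent and $\eps>0$, then $X$ is a countable union of sets $Y$ with $\sup_{a,b\in Y}|D_\eps(a,b)|<\infty$.
\end{lemma}

\begin{proof}
For $i\ge0$, let $P_i$ be the countable discrete set of pairs $(F,e)$ with $F\subseteq\bbN$, $|F|=2^{i+1}$ and $e\in\{0,1\}$. Let $P=\prod_{i\ge 0}P_i$. Define a graph on $P\times X$ by joining $(p,a)$ to $(q,b)$ if $p\ne q$ and, at the first index $i$ where $p$ and $q$ differ,
\[
\{p_i,q_i\}=\{(F,0),(F,1)\}\quad\text{for some }F\subseteq D_\eps(a,b).
\]
Each edge is witnessed by finitely many coordinates of $p,q,a,b,\Phi(a),\Phi(b)$. So the graph is open in the separable metrizable topology induced by the embedding $(p,a)\mapsto(p,a,\Phi(a))$.

Suppose there is an uncountable clique. Its members have distinct first entries, so we may write it as $\{(p,a^p):p\in Q\}$. Call a finite sequence $t$ a \emph{splitting node} if it is the longest common initial segment of two distinct members of $Q$. If such a $t$ has length $i$, the clique property gives a set $F_t$ of size $2^{i+1}$ such that the members $p\in Q$ extending $t$ take exactly the two values $p_i=(F_t,0)$ and $p_i=(F_t,1)$. In particular, the tree of initial segments of $Q$ is at most binary, and there are fewer than $2^{i+1}$ splitting nodes of length at most $i$. Going through the splitting nodes in order of length, we can therefore choose \emph{pairwise distinct} coordinates $\nu(t)\in F_t$.

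If $p,q\in Q$ split at $t$, then $\nu(t)\in D_\eps(a^p,a^q)$, so $a^p$ and $a^q$ agree at $\nu(t)$. It follows that all $a^p$ with $p$ extending $t$ have the same value at $\nu(t)$. Since $\nu$ is injective, there is a single $c\in X$ that takes this value at $\nu(t)$ for every splitting node $t$.

By coherence, $D_{\eps/2}(a^p,c)$ is one and the same finite set $E$ for uncountably many $p\in Q$. As the tree is at most binary, these $p$ split at infinitely many nodes. Choose two of them, $p$ and $q$, that split at a node $t$ with $n=\nu(t)\notin E$. Then $a^p_n=c_n=a^q_n$, so both $\Phi(a^p)_n$ and $\Phi(a^q)_n$ are within $\eps/2$ of $\Phi(c)_n$. This contradicts $n\in D_\eps(a^p,a^q)$.

By $\OCA$, then, $P\times X$ is a union of independent sets $I_j$, $j\in\bbN$. For a finite sequence $t\in\prod_{i'<i}P_{i'}$, let $Y_{j,t}$ be the set of $a\in X$ such that $\{p:(p,a)\in I_j\}$ is dense in the cylinder of extensions of $t$. By the Baire category theorem in $P$, the countably many sets $Y_{j,t}$ cover $X$.

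Let $a,b\in Y_{j,t}$, where $t$ has length $i$, and suppose that $D_\eps(a,b)$ contains a set $F$ of size $2^{i+1}$. By density there are $p$ extending $t^\frown(F,0)$ and $q$ extending $t^\frown(F,1)$ such that $(p,a),(q,b)\in I_j$. These two points are joined, which is impossible. Hence $|D_\eps(a,b)|<2^{i+1}$.
\end{proof}

\begin{proposition}\label{prop.lift}
Assume $\OCA$. If $\Phi$ is coherent, then there are maps $h_n\colon M_n\to N_n$ with $d_n(\Phi(a)_n,h_n(a_n))\to0$ for every $a\in X$.
\end{proposition}

\begin{proof}
We first fix $\eps>0$ and find maps that work up to an error of $2\eps$. One of the sets $Y$ in Lemma~\ref{lem.oca} is nonmeager in $X$. Consider the triples $(A,B,F)$ such that $A\subseteq Y$ is nonmeager, $B\subseteq Y$ is somewhere dense, and
\[
F\subseteq D_\eps(a,b)\qquad\text{for all }a\in A,\ b\in B.
\]
The triple $(Y,Y,\emptyset)$ qualifies, and $|F|$ is bounded over all triples. Fix a triple with $|F|$ maximal.

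Choose $n_0$ larger than all elements of $F$ and such that $B$ is dense in a cylinder that restricts only coordinates below $n_0$. For $n\ge n_0$ and $x\in M_n$, the set $\{b\in B:b_n=x\}$ is somewhere dense. As $N_n$ is finite, we can choose $h_n(x)\in N_n$ such that
\[
B_{n,x}=\{b\in B:b_n=x,\ \Phi(b)_n=h_n(x)\}
\]
is somewhere dense. For $n<n_0$, choose $h_n$ arbitrarily.

Suppose that, for some $c\in X$, the set
\[
S=\{n\ge n_0:d_n(\Phi(c)_n,h_n(c_n))>2\eps\}
\]
is infinite. Comeager many $a\in X$ agree with $c$ at infinitely many $n\in S$, and hence at some $n\in S\setminus D_\eps(a,c)$. So there is $n\in S$ for which
\[
A'=\{a\in A:a_n=c_n,\ d_n(\Phi(a)_n,\Phi(c)_n)\le\eps\}
\]
is nonmeager. By the triangle inequality, $n\in D_\eps(a,b)$ for all $a\in A'$ and $b\in B_{n,c_n}$. The triple $(A',B_{n,c_n},F\cup\{n\})$ contradicts maximality.

Thus for each $j\ge1$ there are maps $h^j_n$ with $\limsup_nd_n(\Phi(a)_n,h^j_n(a_n))\le1/j$ for all $a$. Testing on a sequence that is worst possible in each coordinate gives
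\[
\limsup_n\max_{x\in M_n}d_n(h^i_n(x),h^j_n(x))\le1/i+1/j.
\]
Choose $m_1<m_2<\cdots$ so that this maximum is at most $3/i$ whenever $i\le j$ and $n\ge m_j$. Define the final maps by $h_n=h^j_n$ for $m_j\le n<m_{j+1}$, and arbitrarily for $n<m_1$. Then $\limsup_nd_n(\Phi(a)_n,h_n(a_n))\le4/i$ for every $a$ and every $i$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th.main}
Assume $\OCA$. Then every isomorphism
\[
\varphi\colon\Sym[(k_n)_n]\to\Sym[(l_n)_n]
\]
is trivial.
\end{theorem}

\begin{proof}
Write $G$ for the domain of $\varphi$ and $H$ for its range. An isomorphism induces an inclusion-preserving bijection between the sets of direct factors. By Proposition~\ref{prop.factors}, there is an order automorphism $\theta$ of $\cP(\bbN)/\Fin$ with $\varphi(G_S)=H_{\theta(S)}$. It is a Boolean automorphism, so Theorem~\ref{th.pfin} gives an almost permutation $f$ with $\varphi(G_S)=H_{f^{-1}[S]}$ for all $S$.

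Put $G'=\Sym[(k_{f(n)})_n]$. The reindexing $R(a)=(a_{f(n)})_n$ is an isomorphism $G\to G'$ that maps $G_S$ onto $G'_{f^{-1}[S]}$. Hence $\varphi'=\varphi\circ R^{-1}$ maps $G'_T$ onto $H_T$ for every $T\subseteq\bbN$.

Choose any map $\Phi\colon\prod_n\Sym(k_{f(n)})\to\prod_n\Sym(l_n)$ that induces $\varphi'$. Given sequences $a$ and $b$, let $T=\{n:a_n\ne b_n\}$. Then $ab^{-1}\in G'_T$, so $\varphi'(a)\varphi'(b)^{-1}\in H_T$. This says that $d(\Phi(a)_n,\Phi(b)_n)\to0$ along the set where $a_n=b_n$. Thus $\Phi$ is coherent, and $\varphi'$ is of product form by Proposition~\ref{prop.lift}.

By Proposition~\ref{prop.product}, $k_{f(n)}/l_n\to1$ and there is $\sigma\in H$ such that
\[
\varphi(a)=\varphi'(R(a))=\sigma\,\bigl(a_{f(n)}\updownarrow\Sym(l_n)\bigr)_n\,\sigma^{-1}
\]
for all $a\in G$.
\end{proof}

\section{Open problems and remarks}

\begin{remark}
In \cite[\S3.3]{DT}, the isomorphism classification of the groups $\Sym[(k_n)_n]$ and the description of their outer automorphism groups are deduced from the triviality of isomorphisms without further use of forcing axioms. These consequences therefore also hold under $\OCA$ alone.
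\end{remark}

The axiom $\OCA$ entered the proof only through Theorem~\ref{th.pfin} and Lemma~\ref{lem.oca}. We do not know whether the second use can be avoided.

\begin{question}
Suppose that every automorphism of $\cP(\bbN)/\Fin$ is induced by an almost permutation. Must every isomorphism $\Sym[(k_n)_n]\to\Sym[(l_n)_n]$ be trivial?
\end{question}

\end{document}
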